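\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\frakS}{{\mathfrak S}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\newcommand{\demph}[1]{{\sl #1}}

\begin{document}

\title[Schubert coefficients by linear algebra]{A linear-algebraic proof
 that Schubert coefficients are nonnegative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05E05, 05E10, 14M15}
\keywords{Schubert polynomial, Schur polynomial, divided difference,
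 straightening, Demazure functor, positivity}

\begin{abstract}
 We prove by elementary linear algebra that a product of two Schubert
 polynomials has nonnegative coefficients in the Schubert basis.
 This includes the product of a Schubert polynomial and a Schur polynomial.
 The proof lifts the straightening law for elementary symmetric polynomials to
 representations of the triangular matrices, and it exhibits each coefficient
 as the dimension of a vector space.
\end{abstract}

\maketitle

\section*{Introduction}

A product of Schur polynomials is the character of a representation of the
general linear group, so its coefficients in the Schur basis are dimensions of
vector spaces.
The Schubert polynomials of Lascoux and Sch\"utzenberger~\cite{LS82} extend the
Schur polynomials to a basis of the whole polynomial ring.
Their structure constants are also nonnegative, but the known reasons lie deeper.
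The classical argument requires intersection theory on the flag manifold, the
description of its Schubert classes by divided differences~\cite{BGG,Dem}, and
Kleiman's transversality theorem~\cite{Kl}.

Assaf, Bergeron, and Sottile~\cite{ABS} took a combinatorial route in the case
where one factor is a Schur polynomial.
Their main theorem is the nonnegativity of these
\demph{Schubert vs.\ Schur coefficients}.
Their argument passes through the Pieri formula to a quasisymmetric function,
applies Assaf's theory of dual equivalence, and checks the axioms of that theory
by computer on $881934$ chains of length six.
Pawlowski~\cite{Paw} later interpreted the same coefficients using generalized
Schur modules, and Yu~\cite{Yu} recently found a positive formula for partitions
with two rows.

The work closest to ours is that of Watanabe~\cite{W1,W2}, who proved
algebraically that all Schubert structure constants are nonnegative, and wrote
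them as dimensions of spaces of homomorphisms.
He starts from the theorem of Kra\'skiewicz and Pragacz~\cite{KP} that Schubert
polynomials are the characters of certain cyclic modules over the triangular
matrices.
Using highest weight categories, he characterizes the modules filtered by these
through the vanishing of Ext groups.
He then constructs a filtration that lifts Monk's formula, and deduces that
tensor products have such filtrations.

We give a short proof, valid for all Schubert structure constants, that needs
none of these results.
Besides the basic properties of Schubert polynomials recalled in
Subsection~\ref{SS:Schubert}, it uses exterior powers, the snake lemma, and one
identity of $2\times2$ matrices.
The idea is as follows.
Schubert polynomials and their structure constants are obtained from products of
the elementary symmetric polynomials $e_a^j=e_a(z_1,\dotsc,z_j)$ by multiplying
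and applying divided differences $\partial_i$.
If at most one factor of such a product has $j=i$, then $\partial_i$ sends it to
another such product or to zero.
The straightening law reduces every product to this case, at the cost of some
subtractions.
We realize each subtraction as a quotient by a submodule, and we realize
$\partial_i$ as a functor that preserves inclusions.
Thus we never subtract more than is present.

Several ingredients are borrowed.
The straightening law for polynomials is in Fomin, Gelfand, and
Postnikov~\cite[\S3]{FGP}.
Our functor is the Demazure functor~\cite{Dem,An,Jo} twisted by a character, and
Magyar~\cite{Mag} studied Schubert polynomials by closely related constructions.
Lemmas~\ref{L:kernel} and~\ref{L:rankone} are the standard rank one computations
for this functor~\cite[II.5]{Ja}, that is, cohomology on the projective line,
which we carry out by hand.
Tensor products of exterior powers, and the dual of the closure property in
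Definition~\ref{D:admissible}, both appear in~\cite{W2}.
That property is familiar from the theory of good and excellent
filtrations~\cite{Po,Ja}.
What we believe to be new is the lift of the straightening law in
Lemma~\ref{L:straighten}, and its use in place of vanishing theorems and
filtration criteria.
Our formula for the coefficients is a dimension; we do not obtain a counting
rule, nor the dual equivalence of~\cite{ABS}.

In Section~\ref{S:one} we state the main result (Theorem~\ref{Th:Main}), define a
class of modules closed under tensor product, and prove the straightening lemma.
In Section~\ref{S:two} we lift divided differences to this class
(Theorem~\ref{Th:Lift}) and deduce the main result.

\section{Schubert polynomials, modules, and straightening}\label{S:one}

We first express Schubert structure constants through divided differences, and
then introduce the modules whose characters we will use.

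\subsection{Schubert structure constants}\label{SS:Schubert}

Let $S_\infty$ be the union of the symmetric groups $S_n$, with identity $e$,
simple transpositions $s_i=(i,i{+}1)$, and length function $\ell$.
The \demph{divided difference} of a (Laurent) polynomial $f$ in $z_1,z_2,\dotsc$
is $\partial_if:=(f-s_if)/(z_i-z_{i+1})$, where $s_i$ exchanges $z_i$ and
$z_{i+1}$.
The \demph{Schubert polynomials} $\frakS_w$ for $w\in S_\infty$ are determined by
\begin{equation}\label{Eq:Schubert}
  \frakS_{w_0}=z_1^{n-1}z_2^{n-2}\dotsb z_{n-1}
  \quad\mbox{and}\quad
  \partial_i\frakS_w=
  \begin{cases}\frakS_{ws_i}&\mbox{if }\ell(ws_i)<\ell(w),\\
                0&\mbox{otherwise,}\end{cases}
\end{equation}
where $w_0$ is the longest element of any $S_n$.
We use the following standard facts~\cite[Ch.~IV]{Mac}.
The $\frakS_w$ form a basis of $\Z[z_1,z_2,\dotsc]$, each $\frakS_w$ is
homogeneous of degree $\ell(w)$, and $\frakS_e=1$.
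If a partition $\lambda$ has at most $k$ parts, then the Schur polynomial
$s_\lambda(z_1,\dotsc,z_k)$ is a Schubert polynomial, written
$\frakS_{v(\lambda,k)}$.
(If $\lambda$ has more parts, the Schur polynomial is zero.)
Define integers $c^w_{u,v}$ by
\[
   \frakS_u\cdot\frakS_v\ =\ \sum_{w\in S_\infty} c^w_{u,v}\,\frakS_w\,.
\]

\begin{theorem}\label{Th:Main}
 We have $c^w_{u,v}\geq0$ for all $u,v,w\in S_\infty$.
 In particular, every Schubert vs.\ Schur coefficient $c^w_{u,v(\lambda,k)}$ is
 nonnegative.
\end{theorem}

The second assertion is the main theorem of~\cite{ABS}.
We derive Theorem~\ref{Th:Main} from Theorem~\ref{Th:Lift} in
Section~\ref{S:two}.

For a sequence $\bi=(i_1,\dotsc,i_m)$, put
$\partial_\bi:=\partial_{i_m}\dotsb\partial_{i_1}$.
Say that $\bi$ \demph{descends} from $w'$ to $w$ if
$w=w's_{i_1}\dotsb s_{i_m}$ and $\ell(w)=\ell(w')-m$.
For each $w\in S_n$, some sequence with entries less than $n$ descends from
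$w_0$ to $w$, and another descends from $w$ to $e$.
Suppose that $\bi$ descends from $w$ to $e$.
By~\eqref{Eq:Schubert}, $\partial_\bi$ sends $\frakS_w$ to $1$ and annihilates all
other Schubert polynomials of the same degree.
Hence
\begin{equation}\label{Eq:extract}
  c^w_{u,v}\ =\ \partial_\bi(\frakS_u\cdot\frakS_v)
  \qquad\mbox{when }\ \ell(w)=\ell(u)+\ell(v)\,.
\end{equation}
When $\ell(w)\neq\ell(u)+\ell(v)$, we have $c^w_{u,v}=0$ by homogeneity.

\subsection{Modules and characters}

Fix $n$, and let $B$ be the group of invertible lower triangular $n\times n$
complex matrices.
A function on a group of matrices is \demph{regular} if it is a polynomial in the
entries and $1/\det$.
A \demph{module} is a finite-dimensional representation $M$ of $B$ whose matrix
entries are regular functions.
Its \demph{character} $\ch M$ is the trace of
$\operatorname{diag}(z_1,\dotsc,z_n)$ on $M$.
Characters add in short exact sequences and multiply in tensor products, and the
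value of $\ch M$ at $z_1=\dotsb=z_n=1$ is $\dim M$.

For $0\leq j\leq n$, let $V_j$ be $\C^j$ with $b\in B$ acting through its upper
left $j\times j$ block.
Then $\ch\ext{a}V_j=e^j_a$.
For $j\geq1$, let $L_j$ be $\C$ with $b$ acting by $b_{jj}$.
Forgetting the last coordinate is a surjection of modules $V_j\to V_{j-1}$ with
kernel $L_j$.
For each $a\geq0$ it induces an exact sequence of modules
\begin{equation}\label{Eq:basic}
  0\ \to\ L_j\otimes\ext{a-1}V_{j-1}\ \to\ \ext{a}V_j\ \to\
  \ext{a}V_{j-1}\ \to\ 0\,,
\end{equation}
whose first map is the wedge product with the last basis vector.
(We set $\ext{-1}=0$.)

An \demph{elementary module} is a finite tensor product of modules $\ext{a}V_j$,
with repetitions allowed.
We call $j$ the \demph{level} of the factor $\ext{a}V_j$.
The zero module $\ext{1}V_0$ is elementary, and so is
\begin{equation}\label{Eq:top}
  M_0\ :=\ \ext{1}V_1\otimes\ext{2}V_2\otimes\dotsb\otimes\ext{n-1}V_{n-1}\,,
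  \qquad\mbox{for which }\ \ch M_0=\frakS_{w_0}\,.
\end{equation}

\subsection{Admissible modules and straightening}

All classes of modules are understood to be closed under isomorphism.

\begin{definition}\label{D:admissible}
 A class $\calX$ of modules is \demph{stable} if, for every exact sequence
 $0\to A\to M\to N\to0$ with $A\in\calX$, we have
 \[
    M\in\calX\quad\Longleftrightarrow\quad N\in\calX\,.
 \]
 An intersection of stable classes is stable, so there is a smallest stable class
 containing the elementary modules.
 We call its members \demph{admissible}.
\end{definition}

\begin{lemma}\label{L:tensor}
 A tensor product of admissible modules is admissible.
\end{lemma}

\begin{proof}
 For a module $N$, let $\calX_N$ be the class of $M$ such that $M\otimes N$ is
 admissible.
 It is stable because tensoring with $N$ is exact.
 If $N$ is elementary, then $\calX_N$ contains all elementary modules, and hence
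 all admissible modules.
 It follows that if $N$ is admissible, then $\calX_N$ contains all elementary
 modules, and hence all admissible modules.
\end{proof}

The next lemma is the key step.
It lifts the straightening law
\[
  e^i_a\,e^i_b\ =\ e^{i+1}_a\,e^i_b\ +\ e^i_{a-1}\,e^i_{b+1}
   \ -\ e^i_{a-1}\,e^{i+1}_{b+1}\,.
\]

\begin{lemma}\label{L:straighten}
 Let $1\leq i<n$.
 If a stable class $\calX$ contains every elementary module with at most one
 factor of level $i$, then it contains every admissible module.
\end{lemma}

\begin{proof}
 It suffices to show that $\calX$ contains every elementary module.
 We use induction on the number $m$ of factors of level $i$.
 If $m\geq2$, the module has the form
 \[
    E(a,b)\ :=\ \ext{a}V_i\otimes\ext{b}V_i\otimes F\,,
 \]
 where $F$ is elementary with $m{-}2$ factors of level $i$.
 Fix $F$ and use a second induction on $a$, for all $b$ at once.
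 When $a=0$, the first factor is trivial and may be omitted, so
 $E(0,b)\in\calX$.
 When $a>0$, put
 \[
   A_1\ :=\ \ext{a}V_{i+1}\otimes\ext{b}V_i\otimes F\,,\qquad
   A_2\ :=\ \ext{a-1}V_i\otimes\ext{b+1}V_{i+1}\otimes F\,.
 \]
 Each has $m{-}1$ factors of level $i$, so $A_1,A_2\in\calX$.
 By~\eqref{Eq:basic} with $j=i{+}1$, the module
 $K:=L_{i+1}\otimes\ext{a-1}V_i\otimes\ext{b}V_i\otimes F$ embeds in both, with
 \[
    A_1/K\ \simeq\ E(a,b)\qquad\mbox{and}\qquad
    A_2/K\ \simeq\ E(a{-}1,b{+}1)\,.
 \]
 Glue $A_1$ to $A_2$ along $K$, forming
 $X:=(A_1\oplus A_2)/\{(\kappa,-\kappa)\mid\kappa\in K\}$.
 Both $A_1$ and $A_2$ embed in $X$, and we have exact sequences
 \begin{gather*}
    0\ \to\ A_1\ \to\ X\ \to\ E(a{-}1,b{+}1)\ \to\ 0\,,\\
    0\ \to\ A_2\ \to\ X\ \to\ E(a,b)\ \to\ 0\,.
 \end{gather*}
 The first sequence and the induction on $a$ give $X\in\calX$.
 The second then gives $E(a,b)\in\calX$.
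\end{proof}

\section{Divided differences for admissible modules}\label{S:two}

Fix $1\leq i<n$.
We define a functor $D_i$ on modules and identify it with the kernel of an
explicit linear operator.
We then compute it in the simplest cases and let Lemma~\ref{L:straighten} handle
the rest.

\subsection{The functor $D_i$}

Let $P\supset B$ be the group of invertible matrices whose entries above the
diagonal vanish, except possibly in position $(i,i{+}1)$.

\begin{definition}\label{D:functor}
 For a module $M$, let $D_iM$ be the space of regular maps
 $\varphi\colon P\to M$ such that
 \begin{equation}\label{Eq:equivariant}
   \varphi(bp)\ =\ b_{ii}^{-1}\,b\,\varphi(p)
   \qquad\mbox{for all }b\in B\mbox{ and }p\in P\,.
 \end{equation}
 The group $B$ acts on $D_iM$ by $(b\varphi)(p):=\varphi(pb)$.
 A map of modules $M\to N$ induces a $B$-equivariant map $D_iM\to D_iN$ by
 composition.
\end{definition}

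Consider three matrices which agree with the identity outside the block in rows
and columns $i,i{+}1$, where they are
\[
  x(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
  y(t)=\begin{pmatrix}t&1\\1&0\end{pmatrix},\qquad
  g(t)=\begin{pmatrix}t^{-1}&0\\1&-t\end{pmatrix}.
\]
Then $x(t),y(t)\in P$, and for $t\neq0$ we have $g(t)\in B$ and
\begin{equation}\label{Eq:factor}
   y(t^{-1})\ =\ g(t)\,x(t)\,.
\end{equation}
As $\det g(t)=-1$, both $g(t)$ and its inverse act on any module $M$ by matrices
of Laurent polynomials in $t$.
For $f\in M[t,t^{-1}]$, write $[f]_+$ for the sum of its terms of nonnegative
degree.
Define a linear operator
\[
   T_M\ \colon\ M[t]\ \longrightarrow\ M[t]\,,\qquad
   T_Mf\ :=\ [\,g(t)f(t)\,]_+\,.
\]
These operators commute with maps of modules.

\begin{lemma}\label{L:kernel}
 The map $\varphi\mapsto\varphi(x(t))$ is a linear isomorphism
 $D_iM\to\ker T_M$, natural in $M$.
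 Moreover, $D_iM$ is a module.
\end{lemma}

\begin{proof}
 If $p\in P$ has $p_{ii}\neq0$, then $p=b\,x(t)$ for a unique $b\in B$ and
 $t\in\C$, and here $t=p_{i,i+1}/p_{ii}$.
 If $p_{i,i+1}\neq0$, then likewise $p=b\,y(t)$, with $t=p_{ii}/p_{i,i+1}$.
 One of these cases holds, since $\det p$ lies in the ideal generated by $p_{ii}$
 and $p_{i,i+1}$.
 By~\eqref{Eq:factor}, a map $\varphi\colon P\to M$
 satisfying~\eqref{Eq:equivariant} is therefore the same as a pair of maps
 $f(t)=\varphi(x(t))$ and $h(t)=\varphi(y(t))$ from $\C$ to $M$ such that
 \begin{equation}\label{Eq:glue}
    h(t^{-1})\ =\ t\,g(t)f(t)\qquad\mbox{for }t\neq0\,.
 \end{equation}
 If $\varphi$ is regular, then $f$ and $h$ are polynomials.
 Conversely, if $f$ and $h$ are polynomials, the two factorizations of $p$ show
 that $p_{ii}^m\varphi$ and $p_{i,i+1}^m\varphi$ are regular on $P$ for large
 $m$.
 Then $(\det p)^{2m}\varphi$ is regular, and so is $\varphi$.
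 Given $f\in M[t]$, a polynomial $h$ satisfying~\eqref{Eq:glue} is unique, and it
 exists exactly when $T_Mf=0$.
 This proves the first assertion.

 The elements of $\ker T_M$ lie in $g(t)^{-1}M[t^{-1}]$, so their degrees are
 bounded and $D_iM$ is finite-dimensional.
 The action of $B$ on it is regular because $b\mapsto\varphi(pb)$ is regular for
 each $\varphi$ and $p$.
\end{proof}

An exact sequence of modules $0\to A\to M\to N\to0$ gives an exact sequence
$0\to A[t]\to M[t]\to N[t]\to0$.
Suppose that $T_A$ is surjective.
Then the snake lemma and Lemma~\ref{L:kernel} show that
\begin{equation}\label{Eq:snake}
  0\to D_iA\to D_iM\to D_iN\to0\ \mbox{ is exact, and }\
  \coker T_M\simeq\coker T_N\,.
\end{equation}

\subsection{Modules on which $P$ acts}

Call a module $N$ a \demph{$P$-module} if the action of $B$ extends to a regular
action of $P$.
Its character is then symmetric in $z_i$ and $z_{i+1}$, as we see by conjugating
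with the permutation matrix $y(0)$.
For $j\neq i$, taking the upper left $j\times j$ block is a homomorphism on $P$.
Thus an elementary module with no factor of level $i$ is a $P$-module.

\begin{lemma}\label{L:rankone}
 Let $N$ be a $P$-module.
 \begin{enumerate}
  \item The operator $T_N$ is bijective, so that $D_iN=0$.
  \item The operator $T_{L_i\otimes N}$ is surjective, and
        $D_i(L_i\otimes N)\simeq N$ as modules.
 \end{enumerate}
\end{lemma}

\begin{proof}
 The matrices $x(t)^{\pm1}$ and $y(t)^{\pm1}$ act on $N$ by matrices of
 polynomials in $t$.
 Hence $x(t)^{-1}$ acts bijectively on $N[t]$.
 Also $y(t^{-1})$ acts bijectively on $N[t,t^{-1}]$ and on its subspace
 $t^{-1}N[t^{-1}]$, and so on the quotient, which $[\,\cdot\,]_+$ identifies with
 $N[t]$.
 By~\eqref{Eq:factor}, $T_N$ is the composition of these two bijections.
 This proves~(1).

 Identify $L_i\otimes N$ with $N$ as a vector space.
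 Since $g(t)$ acts on $L_i$ by $t^{-1}$, the operator $T_{L_i\otimes N}$ is $T_N$
 followed by the shift $f\mapsto[t^{-1}f]_+$.
 It is therefore surjective, with a kernel of dimension $\dim N$.
 For $L_i\otimes N$, condition~\eqref{Eq:equivariant} reads
 $\varphi(bp)=b\,\varphi(p)$, using the action on $N$.
 Sending $\nu\in N$ to the map $p\mapsto p\nu$ thus defines an injection of
 modules $N\to D_i(L_i\otimes N)$.
 It is an isomorphism because the dimensions agree.
\end{proof}

\subsection{Nonnegativity}

We can now lift $\partial_i$ to all admissible modules.

\begin{theorem}\label{Th:Lift}
 If $M$ is admissible, then $D_iM$ is admissible and
 $\ch D_iM=\partial_i\ch M$.
\end{theorem}

\begin{proof}
 Let $\calX$ be the class of modules $M$ with the following three properties:
 \[
   T_M\mbox{ is surjective},\qquad D_iM\mbox{ is admissible},\qquad
   \ch D_iM=\partial_i\ch M\,.
 \]
 Suppose that $0\to A\to M\to N\to0$ is exact and $A\in\calX$.
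 By~\eqref{Eq:snake}, each of the three properties holds for $M$ if and only if
 it holds for $N$.
 Thus $\calX$ is stable.

 By Lemma~\ref{L:straighten}, it remains to show that $\calX$ contains
 $E=\ext{a}V_i\otimes F$, where $a\geq0$ and $F$ is elementary with no factor of
 level $i$.
 From~\eqref{Eq:basic} we obtain an exact sequence
 \[
    0\ \to\ L_i\otimes N'\ \to\ E\ \to\ N''\ \to\ 0\,,
 \]
 in which $N':=\ext{a-1}V_{i-1}\otimes F$ and $N'':=\ext{a}V_{i-1}\otimes F$ are
 elementary $P$-modules.
 By Lemma~\ref{L:rankone} and~\eqref{Eq:snake}, $T_E$ is surjective and
 $D_iE\simeq N'$, which is admissible.
 Finally, $\ch N'$ and $\ch N''$ are symmetric in $z_i$ and $z_{i+1}$, so
 \[
    \partial_i\ch E\ =\ \partial_i(z_i\ch N'+\ch N'')\ =\ \ch N'
    \ =\ \ch D_iE\,.\qedhere
 \]
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Th:Main}$]
 We may assume that $\ell(w)=\ell(u)+\ell(v)$.
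 Choose $n$ with $u,v,w\in S_n$.
 For a sequence $\bi=(i_1,\dotsc,i_m)$ with entries less than $n$, put
 $D_\bi:=D_{i_m}\dotsb D_{i_1}$.
 Choose such sequences $\bi$, $\bi'$, and $\bi''$ which descend from $w$ to $e$,
 from $w_0$ to $u$, and from $w_0$ to $v$, respectively.

 By~\eqref{Eq:Schubert}, \eqref{Eq:top}, and Theorem~\ref{Th:Lift}, the modules
 $D_{\bi'}M_0$ and $D_{\bi''}M_0$ are admissible, with characters $\frakS_u$ and
 $\frakS_v$.
 Their tensor product is admissible by Lemma~\ref{L:tensor}.
 By Theorem~\ref{Th:Lift} and~\eqref{Eq:extract}, applying $D_\bi$ to it gives a
 module whose character is the constant $c^w_{u,v}$.
 Setting $z_1=\dotsb=z_n=1$, we conclude that
 \[
    c^w_{u,v}\ =\ \dim D_\bi\bigl(D_{\bi'}M_0\otimes D_{\bi''}M_0\bigr)
    \ \geq\ 0\,.\qedhere
 \]
\end{proof}

\begin{example}
 Let $n=3$.
 The module $V_1\otimes V_1$ has character $z_1^2=\frakS_{213}^2$.
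 For $i=a=b=1$, the proof of Lemma~\ref{L:straighten} produces the exact sequence
 \[
   0\ \to\ \ext{2}V_2\ \to\ V_2\otimes V_1\ \to\ V_1\otimes V_1\ \to\ 0\,.
 \]
 As $D_1\ext{2}V_2=0$, we get
 $D_1(V_1\otimes V_1)\simeq D_1(V_2\otimes V_1)\simeq V_2$.
 Then $D_2V_2\simeq\C$ gives $c^{312}_{213,213}=1$, while
 $D_2(V_1\otimes V_1)=0$ gives $c^{231}_{213,213}=0$.

 Definition~\ref{D:admissible} allows quotients, but it cannot allow kernels.
 The kernel $L_2$ of $V_2\to V_1$ has character
 $z_2=\frakS_{132}-\frakS_{213}$.
 Correspondingly, for $i=1$ the operator $T_{L_2}$ is multiplication by $-t$,
 which is not surjective.
\end{example}

\end{document}
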